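# When interactions cannot be traded for topology in scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical behavior of the Ising model is determined rigorously on quenched uncorrelated networks with degree exponent $\gamma>2$ and couplings $J_{ij}=\min(q_i,q_j)^{-\sigma}\max(q_i,q_j)^{-\mu}$, for all real $\sigma$ and $\mu$. For product couplings, $\sigma=\mu$, the mapping $\gamma'=(\gamma-\mu)/(1-\mu)$ of Giuraniuc *et al.* is proved for $0\le\mu<1$ and disproved for $\mu<0$. In general $\mu$ must be replaced by an effective exponent, which we determine. For $\gamma\le3$, new behavior occurs on the line $\sigma+\mu=3-\gamma$. There, either the critical exponents vary continuously with the fraction of low-degree nodes, or the transition is of infinite order, $\ln M\asymp-(T_c-T)^{-1/2}$. No uncorrelated scale-free network with uniform couplings has a finite-temperature transition of the latter kind.

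---

Can a degree-dependent interaction always be absorbed into the degree distribution? When it can, which feature of the interaction fixes the new degree exponent? When it cannot, what kind of transition occurs instead? This Letter answers these questions for the ferromagnetic Ising model, with quenched disorder and without a mean-field approximation.

For uniform couplings on an uncorrelated network with $P(q)\propto q^{-\gamma}$, the critical temperature is finite only if $\gamma>3$. The order parameter exponent is $\beta=1/(\gamma-3)$ for $\gamma<5$ and $1/2$ for $\gamma>5$, and the susceptibility exponent is always 1 [1]. Dommers, Giardinà and van der Hofstad proved the values of $\beta$, of the isotherm exponent $\delta$, and of the susceptibility exponent above $T_c$ [2].

Giuraniuc *et al.* [3,4] argued that couplings $(q_iq_j)^{-\mu}$ with $2-\gamma\le\mu\le1$ are equivalent to uniform couplings at $\gamma'=(\gamma-\mu)/(1-\mu)$. Their evidence was Landau and mean-field theory together with numerical work. The mapping was later extended to biased percolation [5]. Rigorous work on degree-dependent rates has dealt with survival of the contact process [6]. We know of no proof of the Ising mapping on a quenched network.

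Infinite-order transitions are known in a different setting. They occur in mean-field Ising models with couplings $1/\max(i,j)$, which describe annealed growing networks [7], and in percolation on growing networks [8]. In those systems the transition comes from the ordering of nodes by age. We show that interactions alone produce it on an equilibrium network without degree correlations.

Let $N$ nodes have independent degrees with law $P(q)=c_0q^{-\gamma}[1+O(1/q)]$, where $\gamma>2$ and $P(q)>0$ exactly for $q\ge q_0\ge2$. Pair the half-edges uniformly at random. Spins $s_i=\pm1$ have weight $\exp(\sum_{\langle ij\rangle}J_{ij}s_is_j/T+B\sum_is_i)$, with $h=\tanh B>0$ and

$$J_{ij}=q_<^{-\sigma}\,q_>^{-\mu}. \tag{1}$$

Here $q_<$ and $q_>$ are the smaller and larger of $q_i,q_j$. Up to the unit of temperature, Ref. [3] treats the diagonal $\sigma=\mu$.

Let $M$ be the magnetization per node. Let $\mathcal E=N^{-1}\sum_{\langle ij\rangle}J_{ij}[E_T(s_is_j)-\tanh(J_{ij}/T)]$ be the energy gained over the paramagnet, where $E_T$ is the thermal average. Both are averaged over networks, and $N\to\infty$ is taken first. The limits of $M$, $\mathcal E$ and $M/h$ as $h\to0$ are denoted $M_0$, $\mathcal E_0$ and $\chi$. Every estimate below holds for both the upper and the lower limit. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on the degree, on $h$, or on $T$ near $T_c$.

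Put $a=(3-\gamma)/2$, $c=c_0/\langle q\rangle$, $Q_k=kP(k)/\langle q\rangle$, $n_k=k-1$, and $\nu_k=n_kQ_k=ck^{2a-1}[1+O(1/k)]$. Write $\theta_{kl}=\tanh(J/T)$ for an edge joining degrees $k$ and $l$. The branching operator, found in Ref. [4] by the replica method, is

$$(A_Tf)_k=\sum_l\theta_{kl}\,\nu_lf_l . \tag{2}$$

It is symmetric in $\ell^2(\nu)$, whose norm we write $\|\cdot\|$. We often drop the subscript $T$. The expression $Ak^{-r}$ means $A$ applied to the function $k\mapsto k^{-r}$.

We call the set $\gamma\le3$, $\mu>a$, $\sigma+\mu=2a$ the *marginal line*. On it, put $\kappa=\mu-a$ and

$$G_T(\zeta)=\begin{cases}(c/T)\,e^{-\kappa|\zeta|},&\gamma<3,\\ c\tanh(e^{-\kappa|\zeta|}/T),&\gamma=3,\end{cases}\qquad \Lambda_T(p)=\int_{-\infty}^\infty G_T(\zeta)e^{p\zeta}d\zeta. \tag{3}$$

Define $T_*$ by $\Lambda_{T_*}(0)=1$. It is the temperature at which the hubs order on their own. For $T=T_*/(1+t)$, expansion gives positive constants $\lambda_1,\lambda_2$ with

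$$\Lambda_T(i\Omega)=1+\lambda_1t-\lambda_2\Omega^2+O(t^2+\Omega^4). \tag{4}$$

Set $\omega=(\lambda_1t/\lambda_2)^{1/2}$. For $\gamma<3$ one has $T_*=2c/\kappa$ and $\omega=\kappa\sqrt t$.

Our main result has three parts. In it, $t=T_c/T-1$.

**(A)** If $\gamma\le3$ and either $\mu\le a$ or $\sigma+\mu<2a$, then $M_0>0$ at every temperature. Otherwise $\|A_T\|=1$ has a unique solution $T_c\in(0,\infty)$, with $M_0>0$ below it and $M_0=0$ above it. On the marginal line $T_c\ge T_*$.

**(B)** Define $\bar\mu$ as follows.

| Region | Conditions | $\bar\mu$ |
|---|---|---|
| I | $\mu>\max(a,0)$, $\ \sigma+\mu>2a$ | $\mu$ |
| II | $\gamma>3$, $\ \mu\le0$ | $0$ |
| III | $\gamma>3$, $\ \mu>0$, $\ \sigma+\mu\le2a$ | $(\gamma-3)\mu/\lvert\sigma+\mu\rvert$ |
| IV | marginal line, $T_c>T_*$ | $a+p$, where $\Lambda_{T_c}(p)=1$, $0<p<\kappa$ |

In region IV with $\gamma<3$, the root is $p=\kappa\sqrt{1-T_*/T_c}$. Let

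$$\gamma'=\frac{\gamma-\bar\mu}{1-\bar\mu}, \tag{5}$$

with $\gamma'=\infty$ if $\bar\mu\ge1$. Then $\chi\asymp|t|^{-1}$ above $T_c$, $\mathcal E_0\asymp M_0^2$ below $T_c$, and

$$M_0\asymp t^{\beta},\quad M(T_c,h)\asymp h^{1/\delta},\qquad \frac1\beta=\delta-1=\min(\gamma',5)-3. \tag{6}$$

In regions I and II with $\gamma'=5$, replace $t$ by $t/\ln(1/t)$ and $h$ by $h/\ln(1/h)$ in (6). In regions III and IV, the relations (6) hold up to $o(1)$ in the exponents.

**(C)** In the only remaining case, the marginal line with $T_c=T_*$,

$$\ln M_0\asymp-t^{-1/2}. \tag{7}$$

A sufficient condition for this case is

$$A_{T_*}k^{-a}<k^{-a}\quad\text{at every degree}. \tag{8}$$

Under (8), $\chi$ stays bounded as $T\downarrow T_c$, and as $T\uparrow T_c$,

$$\ln M_0=-[1+o(1)]\,\frac{\pi(\gamma-1)}{2\omega}. \tag{9}$$

Condition (8) holds whenever $\kappa\le1$ and $P(q)\le c_0q^{-\gamma}$ for all $q$.

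The proof starts from the cavity equation. As $N\to\infty$, the neighborhood of a random node converges in law to a tree whose root has degree law $P$ and whose other nodes have independent degrees with law $Q$ [9]. By the Griffiths inequalities, spin averages lie between those for free and for plus boundary conditions on this neighborhood [2,10].

As the depth grows, the cavity magnetizations for both boundary conditions converge monotonically. Write $z\oplus z'=(z+z')/(1+zz')$. For a node of degree $k$, each limit is a random variable $m_k\in[0,1]$ satisfying

$$m_k\overset{d}{=}h\oplus X_k,\qquad X_k=z_1\oplus\cdots\oplus z_{k-1}. \tag{10}$$

The $z_i$ are independent copies of $\theta_{kl}m_l$, with $l$ drawn from $Q$. We estimate every solution of (10), so uniqueness is not needed. Below we also use the Schur test: if $f>0$ and $Af\le\lambda f$, then $\|A\|\le\lambda$, and likewise for restrictions of $A$.

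Let $E$ denote the disorder average. Put $v_k=Em_k$, $u_k=Ez_1$, $S_k=Ez_1^2$, $y_k=n_ku_k$ and $d_k=y_k-EX_k$. Then

$$u=A(v/n),\qquad v_k=y_k-d_k+he_k, \tag{11}$$

where $e_k=E[(1-X_k^2)/(1+hX_k)]\in[0,1]$. Also $e_{q_0}\gtrsim1$, because with positive probability all children have degree $q_0$.

From $1-z\oplus z'\le(1-z)(1-z')$ and $z\oplus z'\le z+z'$ we get

$$1-e^{-y_k}\le v_k\le\min(1,y_k+h). \tag{12}$$

Now add the $z_i$ one at a time. Adding $z$ to a partial result $X$ loses $Xz(X+z)/(1+Xz)$ relative to the ordinary sum. Since $EX\le y_k$ and $EX^2\le n_kS_k+y_k^2$, the total mean loss satisfies

$$\min(y_k,y_k^3)\lesssim d_k\le y_k\min(1,\,2n_kS_k+y_k^2). \tag{13}$$

The lower bound holds for $k\ge3$ and comes from $d_k\ge\frac12u_k\sum_{j<n_k}(1-e^{-ju_k})^2$.

As order parameter we take $x=u_{q_0}$. The ratio $\theta_{kl}/\theta_{q_0l}$ lies between $k^{-C}$ and $k^C$ for a constant $C$, so

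$$k^{-C}x\le u_k\le k^Cx,\qquad h\lesssim x\le v_{q_0},\qquad x\lesssim M\lesssim h+\sum_kQ_ku_k. \tag{14}$$

Since $1/n\in\ell^2(\nu)$, the last sum is $\lesssim\|u\|$. For the same reason $u\in\ell^2(\nu)$ whenever $A$ is bounded.

We first locate the transition. Suppose $\psi\ge0$ has finite support and $A\psi\ge(1+\varepsilon)\psi$, with $0<\varepsilon\le1$. Then, for every $h>0$,

$$u\ge\frac{\varepsilon\,\psi}{\max_k n_k\psi_k}. \tag{15}$$

To see this, let $\lambda>0$ be the minimum of $u/\psi$ on the support, and let $\bar y=\lambda\max_k n_k\psi_k$. By (12), $v/n\ge(1-\bar y/2)\lambda\psi$. At the minimizing degree, (11) then gives $1\ge(1-\bar y/2)(1+\varepsilon)$. Hence $\bar y\ge\varepsilon$, which is (15).

If $\|A\|>1$, the Perron vector of a finite truncation serves as $\psi$, so $M_0>0$. If $\|A\|<1$, then $u\le A(u+h/n)$ gives $M\lesssim h$. It remains to examine the norm.

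- For $\gamma>3$, $\nu$ has finite mass and $\theta\le1$. Thus $A$ is Hilbert–Schmidt, and $\|A\|\to0$ as $T\to\infty$.
- For $\gamma\le3$, $\mu>a$ and $\sigma+\mu\ge2a$, we have $J\le(q_<q_>)^{-a}(q_</q_>)^{\mu-a}\le1$. The Schur test with $k^{-a}$ gives $\|A\|\lesssim1/T$.
- For $\gamma\le3$ and $\mu\le a$, $\sum_l\nu_l\theta_{q_0l}^2=\infty$, so $A$ is unbounded.
- For $\gamma\le3$ and $\sigma+\mu<2a$, $A$ is again unbounded. Test it on the indicator of $[K,LK]$, and let $K\to\infty$ and then $L\to\infty$.

In the two bounded cases the norm exceeds 1 at low $T$, since $\sum_k\nu_k>1$. It is continuous in $T$, because concavity of $\tanh$ places $\theta(T)/\theta(T')$ between 1 and $T'/T$. It is strictly decreasing, by Perron's theorem in the first case and by $J\le1$ in the second. The same two arguments show that the operator $A^{(2)}$ with kernel $\theta^2$ has norm bounded away from 1 near $T_c$.

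This proves (A), apart from $T_c\ge T_*$, which is obtained with (C).

Next we compute how $A$ acts on power laws. On the marginal line, $J=(kl)^{-a}e^{-\kappa|\ln(l/k)|}$, so $A$ is asymptotically a convolution in $\xi=\ln k$. Let $f_l=l^{-a}\phi(\ln l)$. Suppose $|\phi(\xi+\zeta)|+|\phi'(\xi+\zeta)|\le\Phi e^{\kappa_1|\zeta|}$ for all $\zeta$, with $\kappa_1<\kappa$. Then, for some $\rho=\rho(\kappa_1)>0$,

$$k^a(A_Tf)_k=\int G_T(\zeta)\phi(\xi+\zeta)\,d\zeta+O(\Phi k^{-\rho}). \tag{16}$$

Indeed, the range $l<\sqrt k$ contributes $O(\Phi k^{-(\kappa-\kappa_1)/2})$ to both the sum and the integral. The rest is a Riemann sum in $\ln l$ with mesh $O(k^{-1/2})$ and weights $(c/l)[1+O(1/l)]$. For $\gamma<3$ we also use $\theta=(J/T)[1+O(J^2)]$ and $J\le k^{-\min(2a,\mu)}$. The same proof applies after differentiating both kernels in $T$.

In regions I–IV we have $\bar\mu>a$. Take $a<r<\bar\mu$, and take $r'$ slightly above $\bar\mu$. We claim that there are $K$ and $\varepsilon\in(0,1)$ such that, for $T$ near $T_c$ and $k>K$,

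$$Ak^{-r}\le(1-\varepsilon)k^{-r},\qquad Ak^{-r'}\ge(1+2\varepsilon)k^{-r'}. \tag{17}$$

In region I, splitting the sum at $l=k$ gives $Ak^{-r}\lesssim k^{-\mu}\ln k+k^{2a-\sigma-\mu-r}$. This improves to $Ak^{-r}\lesssim k^{-\mu}$ when $r$ is close to $\mu$. The single term $l=q_0$ gives $Ak^{-r'}\gtrsim k^{-\mu}$.

In region II, both left sides of (17) are $\asymp1$.

In region III, $\theta_{kl}\lesssim\min(1,l^{|\sigma|}k^{-\mu})$, and $\theta_{kl}\asymp1$ near $l=k_s\equiv k^{\mu/|\sigma|}$. Since $r<\bar\mu\le2a-\sigma$, we get $Ak^{-r}\lesssim k_s^{2a-r}$ and $Ak^{-r'}\gtrsim k_s^{2a-r'}$. The tabulated $\bar\mu$ is the solution of $k_s^{2a-\bar\mu}=k^{-\bar\mu}$, and $\mu/|\sigma|<1$. This gives (17).

In region IV, (16) gives $k^rAk^{-r}\to\Lambda_T(r-a)$. The function $\Lambda_{T_c}$ increases on $[0,\kappa)$ from a value below 1 to infinity, so (17) holds here too.

The inequalities (17) fix the degree profile of the order parameter. By the Schur test, the restriction $A_{>K}$ of $A$ to degrees above $K$ has norm at most $1-\varepsilon$. Since $A-A_{>K}$ has finite rank, $A_{T_c}$ has a positive eigenvector $g\in\ell^2(\nu)$ with eigenvalue 1.

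From now on take $a<r<\min(\bar\mu,1)$. For $k>K$, Eqs. (11), (12) and (14) give $u\le A_{>K}u+Cxk^{-r}$. We iterate this inequality, noting that the remainder vanishes in $\ell^2(\nu)$. The same argument applies to $g$, so

$$u_k\lesssim xk^{-r},\qquad g_k\lesssim k^{-r}. \tag{18}$$

For lower bounds, suppose $\bar\mu<1$. Put $k_1=(\eta/x)^{1/(1-r)}$, with the constant $\eta$ so small that $y_k\le\varepsilon$ for $k<k_1$. The function $Z=k^{-r'}-k_1^{r-r'}k^{-r}$ is positive exactly for $k<k_1$. By (17), $AZ\ge(1+2\varepsilon)Z$ for $k>K$.

Let $\lambda$ be the minimum of $u/Z$ over $k<k_1$. By (12), $u\ge(1-\varepsilon/2)\lambda AZ$, so the minimum cannot be attained above $K$. Hence $\lambda\gtrsim x$. The same argument for $g$, with $k_1\to\infty$, completes

$$u_k\gtrsim xk^{-r'}\quad(k\le k_1/2),\qquad g_k\gtrsim k^{-r'}. \tag{19}$$

In regions I and II with $\bar\mu<1$, we may even take $r=r'=\bar\mu$, for all $k$. The upper bounds follow by applying $A$ once more to (18). The lower bounds follow by keeping only the term $l=q_0$.

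We now derive the equation of state by projecting (11) on $g$, as is done for percolation on correlated networks in Ref. [11]. Put $\Delta=A_Tg-g$. Symmetry of $A$ gives the exact identity

$$D\equiv\sum_kQ_kg_kd_k=h\sum_kQ_kg_ke_k+\sum_kQ_k\Delta_kv_k .$$

Here $\Delta$ has the sign of $t$, $|\Delta|\le|t|g$, and $|\Delta_{q_0}|\gtrsim|t|$. With (12), (14), (18) and $r>a$, it follows that

$$D=C_1h+C_2\,tx,\qquad C_1\asymp C_2\asymp1. \tag{20}$$

To bound $D$ from above, put $Y_k=xk^{1-r}$ and $\gamma_r=(\gamma-r)/(1-r)>3$. Splitting the following sum at $Y_k=1$ gives, for small $x$,

$$N_r(x)\equiv\sum_kQ_kk^{-r}\min(Y_k,Y_k^3)\asymp\begin{cases}x^{\gamma_r-2},&\gamma_r<5,\\ x^3\ln(1/x),&\gamma_r=5,\\ x^3,&\gamma_r>5.\end{cases} \tag{21}$$

The quenched fluctuations enter (13) only through $S$. We have $S=A^{(2)}(Em^2/n)$ and $Em_k^2\le n_kS_k+C\min(Y_k^2,1)$. Since $\|A^{(2)}\|$ stays below 1 and $1/k=xk^{-r}/Y_k$,

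$$\|S\|^2\lesssim\sum_kQ_kk^{-1}\min(Y_k^4,1)\le xN_r .$$

Similarly, $\sum_{Y_k\le1}\nu_kk^{-2r}Y_k^2\le N_r/x$. By (13), (18) and the Cauchy–Schwarz inequality,

$$D\lesssim N_r+\sum_{Y_k\le1}\nu_kS_kk^{-r}Y_k\lesssim N_r+\sqrt{xN_r}\sqrt{N_r/x}\lesssim N_r. \tag{22}$$

In the other direction, (13) at one fixed degree gives $D\gtrsim x^3$. With (20), this shows that $x\to0$ as $t,h\to0$. If $\bar\mu\ge1$, taking $r$ near 1 in (22) gives $D\asymp x^3$. Otherwise, in regions I and II, the sharp profiles give $D\asymp N_{\bar\mu}(x)$.

In regions III and IV, (13) and (19) give $D\gtrsim x^3\sum_{3\le k\le k_1/2}k^{4-\gamma-4r'}$. Letting $r,r'\to\bar\mu$ here and in (22) yields $D=x^{\min(\gamma',5)-2+o(1)}$.

By (14) and (18), $M\asymp x$. For $t>0$ and $h\to0$, Eq. (20) becomes $D/x\asymp t$. For $t=0$ it becomes $D\asymp h$. These two relations give (6). For $t<0$ and $h\to0$ we have $D=o(x)$, so $\chi\asymp1/|t|$.

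On the tree, an edge contributes $J(1-\theta^2)\,mm'/(1+\theta mm')$ to the energy gain, where $m$ and $m'$ are independent cavity magnetizations. On any graph the contribution lies in $[0,T]$, so it passes to the local limit. Since $J(1-\theta^2)\le T\theta$, we get $x^2\lesssim\mathcal E\lesssim\sum_kQ_kv_ku_k\lesssim x^2$. This completes (B).

We turn to (C), where the gap in (17) closes. Write $A_*=A_{T_*}$ and $T=T_*/(1+t)$, with $t>0$ small. The sinusoidal trial functions below follow the approach used for growing networks [8].

For the lower bound, fix a small $\eta>0$ and put $\Omega=(1-\eta)\omega$. Let $\phi(\xi)=\sin(\Omega\xi-3\eta)+\sin\eta$. Define $\psi_k=k^{-a}\phi(\ln k)$ on the first positive hump, $2\eta<\Omega\ln k<\pi+4\eta$, and $\psi_k=0$ elsewhere.

Discarding negative values of $\phi$ only increases $A\psi$. The later humps are more than $1/\Omega$ away in $\xi$. So, on the support of $\psi$, (16) gives

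$$k^aA\psi\ge\Lambda_T(i\Omega)\phi+[\Lambda_T(0)-\Lambda_T(i\Omega)]\sin\eta-O(e^{-\mathrm{const}/\Omega}).$$

The middle term is of order $t$ and exceeds the error. By (4), $A\psi\ge(1+\varepsilon)\psi$ with $\varepsilon\asymp t$. This shows that $T_c\ge T_*$.

Apply (15) at a degree with $\Omega\ln k\approx3\eta$, and use (14) to pass to $x$. Since $n_k\psi_k\le2k^{(\gamma-1)/2}$,

$$\ln M_0\ge-\frac{\pi(\gamma-1)/2+C\eta}{(1-\eta)\omega}-O(\ln t^{-1}), \tag{23}$$

with $C$ independent of $\eta$. This is the lower bound in both (7) and (9).

For upper bounds, let $A_{\le K}$ be the restriction of $A$ to degrees at most $K$. By (12), $v/n\le u1_{\le K}+1_{>K}/n+h/n$. Also $\|1_{>K}/n\|\asymp K^{-(\gamma-1)/2}$. Taking norms in (11), first on $k\le K$ and then on all degrees, gives

$$\|A_{\le K}\|\le1-\varepsilon\quad\Longrightarrow\quad M_0\lesssim\varepsilon^{-1}K^{-(\gamma-1)/2}. \tag{24}$$

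We use (16) with $\kappa_1=\kappa/2$. Fix $0<b<\min(\rho,\kappa/2,1/2)$ and put $F=k^{-a-b}$. Because $\Lambda_{T_*}(b)>1$, there is a $K_0$ with

$$A_*F-F\gtrsim F\qquad(k>K_0). \tag{25}$$

Assume first (8), so that $V_k=1-k^aA_*k^{-a}>0$. The Schur test gives $\|A_*\|\le1$, hence $T_c=T_*$. Take $\Omega=(1+\eta)\omega$, $\phi(\xi)=\sin(\Omega\xi+\eta)$ and $\ln K=(\pi-3\eta)/\Omega$. Apply (16) to $\phi(\cdot)-\phi(\xi)$, for which $\Phi=O(\Omega)$. Apply its $T$-derivative to the constant function. Together they give

$$k^aA_T(k^{-a}\phi)=[\Lambda_T(i\Omega)-V_k]\,\phi+O(\Omega k^{-\rho}).$$

Set $U=k^{-a}\phi-C\Omega F$ with $C$ large. For $K_0<k\le K$, (25) absorbs the error term. For $k\le K_0$, the term $-V_k\phi$ absorbs all terms of order $\Omega$ once $t$ is small. Thus $A_TU\le\Lambda_T(i\Omega)U$ for $k\le K$.

Moreover, $U\ge\frac12k^{-a}\sin\eta$ as long as $\Omega\ln k\le\pi-2\eta$. Truncating $A_T$ at $K$ therefore adds at most $O(e^{-\kappa\eta/\Omega})U$. By the Schur test and (4), the hypothesis of (24) holds with $\varepsilon\asymp t$. Letting $\eta\to0$ in the resulting bound and in (23) proves (9).

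For the susceptibility, put $W=k^{-a}-\eta F$ with $\eta$ small. By (8) and (25), $W-A_*W\gtrsim F\gtrsim1/n$ at every degree. Hence, uniformly in $T>T_c$,

$$u\le h\sum_{j\ge1}A_*^j(1/n)\lesssim hk^{-a}.$$

By (14), $\chi$ is bounded.

Now assume only $\|A_*\|=1$. We construct $\psi\asymp k^{-a}$ with $A_*\psi\le\psi$. The Perron vectors of the truncations of $A_*$, normalized at $q_0$, lie between $k^{-C}$ and $k^C$, as in (14). By Fatou's lemma, a subsequential limit $\psi^0>0$ satisfies $A_*\psi^0\le\psi^0$.

After enlarging $K_0$, (16) and (25) give two inequalities for $k>K_0$:

- $A_*W\le W$ for $W=k^{-a}-F$.
- $A_*Z>Z$ for $Z=k^{-a}(1-\eta\ln k)+F$, uniformly in $0<\eta\le1$.

Put $\psi=\min(\psi^0,CW)$, with $C$ so large that $\psi=\psi^0$ for $k\le K_0$. Then $A_*\psi\le\psi\lesssim k^{-a}$ everywhere. The minimum of $\psi/Z$ over the finite set where $Z>0$ must be attained at some $k\le K_0$. Letting $\eta\to0$ gives $\psi\gtrsim k^{-a}$.

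Next let $R=k^{-a}[\ln(k/K_1)]_+^2$, with $K_1$ a large constant. For $k\ge K_1$, (16) gives

$$k^a(A_*R-R)\ge\int_0^\infty G_{T_*}(\zeta)\,\zeta^2d\zeta-O(K_1^{-\rho}).$$

For $k<K_1$ we have $R=0<A_*R$. So $A_*R-R\gtrsim k^{-a}$ at every degree.

With $L=\ln K$ and $C$ large, the function $U=CL^2\psi-R$ is $\asymp L^2k^{-a}$ for $k\le K^2$. It also satisfies $U-A_*U\gtrsim k^{-a}$. For $k\le K$, truncating $A_*$ at $K$ adds at most $O(L^2K^{-\kappa})k^{-a}$. Hence $\|A_{*,\le K}\|\le1-\varepsilon_0/L^2$ for some $\varepsilon_0>0$. Since $A_T\le(1+t)A_*$ entrywise, choosing $L^2=\varepsilon_0/2t$ in (24) completes (7).

Finally, suppose $P(q)\le c_0q^{-\gamma}$ and $\kappa\le1$. Then $\nu_ll^{-2a}<c/l$, and $G_{T_*}(\ln(l/k))/l$ is nonincreasing in $l$. Therefore

$$k^aA_*k^{-a}<\sum_{l\ge1}\frac{G_{T_*}(\ln(l/k))}{l}\le\int_0^\infty G_{T_*}(\ln(l/k))\frac{dl}{l}=1 .$$

This is (8), and the proof is complete.

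We illustrate the result first with product couplings. For $\gamma=3$ and $\sigma=\mu=1/2$, we obtain $\mathcal E_0\asymp M_0^2\asymp t/\ln(1/t)$. This is the integrated form of the inverse-logarithmic specific heat predicted in Ref. [3]. For $\sigma=\mu=1/3$ we obtain $M_0\asymp t$ and $\mathcal E_0\asymp t^2$, also as predicted.

For $\mu<0$ the prediction fails, because $\tanh(J/T)$ saturates. With $\gamma=6$ and $\sigma=\mu=-1$, the mapping of Ref. [3] gives $\beta=2$, whereas the true value is $1/2$. Strengthening the links of hubs in this way never moves the model out of its original class.

Next take $P(q)\propto q^{-5/2}$ for $q\ge3$, with $\mu=1/2$. Every $\sigma>0$ gives $\beta=1$, and every $\sigma<0$ gives $T_c=\infty$. At $\sigma=0$, where $J_{ij}=\max(q_i,q_j)^{-1/2}$,

$$T_c=8c,\qquad M_0=\exp\!\left(-\frac{3\pi+o(1)}{\sqrt t}\right),$$

and the susceptibility stays bounded as $T\downarrow T_c$.

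Keep this interaction and replace $P$ by $(1-\epsilon)\delta_{q,3}+\epsilon P$. Both $T_*$ and $T_c$ are continuous in $\epsilon\in(0,1]$. As $\epsilon\to0$, $T_*\to0$, while $T_c$ stays away from zero because $\|A\|\ge\nu_3\theta_{33}$ and $\nu_3\to2$. Whenever $T_c>T_*$, part (B) gives

$$\beta=\frac{3}{2\sqrt{1-T_*/T_c}}-\frac12 .$$

Thus $\beta$ takes every value in $(1,\infty)$ as the fraction of degree-three nodes changes, although $\gamma$, $\sigma$ and $\mu$ are fixed.

As a last example, take an uncorrelated network with the Barabási–Albert degree law $P(q)=2q_0(q_0+1)/[q(q+1)(q+2)]$. Let $J_{ij}=q_</q_>$, which favors neighbors of similar degree. Condition (8) holds, so the transition is of infinite order. Its temperature is given exactly by

$$2(q_0+1)\int_0^{1/T_c}\frac{\tanh y}{y}\,dy=1 .$$

In conclusion, the couplings (1) can be traded for a shifted degree exponent when the critical eigenvector decays as $k^{-\bar\mu}$ with $\bar\mu>a$. The shift is governed by $\bar\mu$, which need not equal $\mu$ or even be determined by $\gamma$, $\sigma$ and $\mu$. When the hubs order first, no such trade exists and the transition has infinite order. These results concern equilibrium on uncorrelated networks, and the thermal singularity is obtained for the energy rather than its derivative. Networks grown by preferential attachment and dynamical processes are not covered.
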